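\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sdR}{\mathrm{sdR}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
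\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[$p$-adic monodromy theorem]{The $p$-adic monodromy theorem over Banach algebras and bounded solid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami proved that de Rham families of $G_K$-equivariant vector bundles over the Fargues--Fontaine curve are potentially semistable when the coefficient ring is algebraic-affinoid. We prove this over every Banach $\Qp$-algebra, and more generally over every bounded solid $\Qp$-algebra, with no noetherian, reducedness, sheafiness or separatedness hypothesis. We also treat a class of unbounded algebras containing the algebraic-affinoid ones, and Fr\'echet algebras. On the other hand, we show that the statement for all solid algebras is false: it fails over a Zariski localization of a Banach algebra. The main new tool is an approximation theorem, which says that every equivariant vector bundle with coefficients in a Banach algebra is already defined over an affinoid algebra.
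\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Background}
Fix a prime $p$ and a finite extension $K/\Qp$. The $p$-adic monodromy theorem says that a de Rham representation of $G_K$ becomes semistable over a finite extension of $K$. Berger \cite{Ber02} reduced it to a theorem on $p$-adic differential equations, which is due to Andr\'e, Kedlaya and Mebkhout \cite{And02,Ked04,Meb02}. It was extended to families of representations by Berger--Colmez \cite{BC08} over reduced affinoid algebras, and by Bellovin \cite{Bel15} over all affinoid algebras.

In the categorical $p$-adic Langlands program \cite{EGH23}, representations are replaced by $G_K$-equivariant vector bundles over the Fargues--Fontaine curve $X_{\Cp}$, and one wants more general coefficient rings. A solid $\Qp$-algebra is \emph{algebraic-affinoid} if it is relatively discrete and finitely generated over an affinoid $\Qp$-algebra. The most general result known to us is the following theorem of Mikami.

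\begin{theorem}[{\cite[Theorem 3.40]{Mik}}]\label{thm:Mikami}
Over an algebraic-affinoid algebra $A$, the de Rham $G_K$-equivariant vector bundles over $X_{\Cp,A}$ are exactly the potentially semistable ones.
\end{theorem}

These coefficient rings are noetherian, and the proofs rely on their finiteness properties. One embeds a reduced affinoid algebra into a finite product of discretely valued fields, tests semistability at maximal ideals, and handles nilpotent elements by d\'evissage. These steps are not available for a perfectoid algebra, or for a Banach algebra with non-nilpotent elements of spectral norm zero. Such rings are \emph{bounded} in the sense of Rodr\'iguez Camargo \cite{RC24}, and bounded rings are the basic test objects of the analytic geometry of \cite{RC24,ABLRS}. We study how far the monodromy theorem extends beyond the noetherian case.

\begin{remark}
Our families are arithmetic, that is, $G_K$ acts trivially on the coefficients. The monodromy problem for de Rham local systems on a rigid space, studied in \cite{Ked25,DMY,Du}, is a different one. The paper \cite{Ked25} also treats families of $p$-adic differential equations. We do not use these works.
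\end{remark}

\subsection{Statements of the main results}
The notions of de Rham, strongly de Rham and potentially semistable bundles are recalled in Definition~\ref{def:dR}.

\subsubsection{The $p$-adic monodromy theorem}
Every Banach $\Qp$-algebra is bounded (Definition~\ref{def:bounded}). So are filtered colimits of Banach algebras, the rings $R[1/p]$ with $R$ a profinite $\Zp$-algebra, and the static Gelfand rings of \cite{ABLRS}.

\begin{theorem}[{Theorem~\ref{thm:main}, Corollary~\ref{cor:Fil}}]\label{thm:A}
Let $A$ be a bounded solid $\Qp$-algebra, for example an arbitrary Banach $\Qp$-algebra. For a $G_K$-equivariant vector bundle $V$ over $X_{\Cp,A}$, the following conditions are equivalent.
\begin{enumerate}
\item $V$ is de Rham.
\item $V$ is strongly de Rham.
\item $V$ is potentially semistable.
\item $V$ is the base change of a de Rham bundle along a morphism $R\to A$ from an affinoid $\Qp$-algebra.
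\end{enumerate}
The category of such bundles is equivalent to that of filtered $(\varphi,N,G_K)$-modules with coefficients in $A$.
\end{theorem}

\subsubsection{Unbounded coefficient rings}
The ring $\Qp[T]$ is not bounded. It is covered by the first part of the next theorem.

\begin{theorem}[{Theorems~\ref{thm:sub} and~\ref{thm:Frechet}}]\label{thm:B}
Let $V$ be a $G_K$-equivariant vector bundle over $X_{\Cp,A}$.
\begin{enumerate}
\item Suppose that $A$ is a solid subalgebra of a bounded algebra $A'$ and that $A'/A$ is a flat solid $\Qp$-module. Then $V$ is strongly de Rham if and only if it is potentially semistable.
\item Suppose that $A$ is a countable inverse limit of Banach algebras and has only finitely many idempotents. Then $V$ is de Rham if and only if it is potentially semistable.
\end{enumerate}
\end{theorem}

Part (1) applies to the tensor product of any Banach algebra with any algebraic-affinoid algebra (Lemma~\ref{lem:algaff}). Over an algebraic-affinoid algebra, de Rham bundles are strongly de Rham by \cite[Theorem 2.44]{Mik}, so Theorem~\ref{thm:Mikami} is a special case. We do not know whether ``strongly'' can be dropped from (1) in general.

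One might hope that no hypothesis on $A$ is needed. This is false, and one cannot even replace ``affinoid'' by ``Banach'' in the definition of algebraic-affinoid algebras.

\begin{theorem}[{Theorem~\ref{thm:counter}}]\label{thm:C}
There is a strongly de Rham $G_K$-equivariant line bundle which is not potentially semistable over each of the following solid algebras:
\begin{enumerate}
\item $R[1/f]$, for a suitable Banach algebra $R$ and non-zero divisor $f\in R$;
\item the Fr\'echet algebra $\prod_{\Nbb}\Cp$;
\item a nuclear algebra whose underlying ring is an algebraically closed field.
\end{enumerate}
\end{theorem}

\subsubsection{Approximation by affinoid algebras}
We deduce Theorem~\ref{thm:A} from the affinoid case of Theorem~\ref{thm:Mikami}, which we use as an input. The reduction rests on the following result, which has no de Rham hypothesis.

\begin{theorem}[{Theorem~\ref{thm:approx}}]\label{thm:D}
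Let $A$ be a nuclear bounded algebra, for example a Banach algebra. Then every $G_K$-equivariant vector bundle over $X_{\Cp,A}$, and every morphism of such bundles, is obtained by base change along a morphism $R\to A$ from an affinoid $\Qp$-algebra.
\end{theorem}

As a by-product, the classification of equivariant line bundles in \cite{Mik} extends to these algebras (Corollary~\ref{cor:line}).

For a representation of $G_K$ such a statement is elementary, because $G_K$ is topologically finitely generated. A bundle, however, is given by matrices over period rings, and these involve infinitely many elements of $A$. Truncating them destroys the relation $\varphi\gamma=\gamma\varphi$.

We first show that the Herr complex is contractible modulo compact operators, by homotopies which can themselves be approximated over affinoid algebras. This is a Cartan--Serre argument in the spirit of \cite{KL16}. We then apply Kuranishi's gauge-fixing method \cite{Kur65} around a truncation which satisfies $\varphi\gamma=\gamma\varphi$ only approximately. In a suitable gauge, the difference between the bundle and its truncation is the unique solution of a fixed point equation defined over an affinoid algebra. No localization on $A$ is needed. The closest earlier use of the Herr complex is Mikami's construction of convergent versal deformations over affinoid bases \cite{Mik2}.

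To remove the nuclearity assumption for de Rham bundles, we use a Schwarz lemma at the distinguished point of the curve.

\subsection{Outline of the paper}
Section~1 contains the functional analysis over bounded algebras and an abstract form of Kuranishi's method. In Section~2 we apply it to the Herr complex and prove Theorem~\ref{thm:D}. Section~3 proves Theorem~\ref{thm:A}. Section~4 treats unbounded coefficient rings and gives the counterexamples.

\subsection{Convention}
\begin{itemize}
\item Condensed objects are static and are taken with a cutoff cardinal as in \cite{Mik}. Coefficient rings are commutative. The symbol $\otimes$ denotes the solid tensor product over $\Qp$. An element of a condensed module $M$ is an element of $M(\ast)$. Group actions are actions of condensed groups.
\item Banach spaces are over $\Qp$, with norms taking values in $p^{\Zbb}\cup\{0\}$. Thus they have orthonormal bases, and each closed subspace is the image of a projector of norm $\le1$. We write $E^{\le1}$ for the unit ball of $E$. The unit ball of a Banach algebra is a subring. We write $\Lcal(E,F)$ for the Banach space of continuous operators and $\Kcal(E,F)$ for the closure of the operators of finite rank.
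\item We use the following standard facts, see \cite[\S3]{RJRC22} and \cite[\S5]{And21}. Fr\'echet spaces are flat and nuclear, and their solid tensor product is the completed one. Nuclear modules are stable under colimits and tensor products. If $M$ is nuclear and $S$ is profinite, then $M(S)=(C(S,\Qp)\otimes M)(\ast)$. The derived solid tensor product of connective $p$-complete $\Zp$-modules is $p$-complete \cite[Proposition 2.12.10]{Mann22}.
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item $L$ denotes a finite extension of $K$, and $L_0$ its maximal subfield unramified over $\Qp$. We put $H_L=G_{L(\mu_{p^\infty})}$ and $\Gamma_L=G_L/H_L$. The profinite group $G_L$ is finitely presented, in particular finitely generated \cite{JS}.
\item Intervals are closed subintervals of $(0,\infty)$ with rational endpoints. We write $I\Subset I'$ if $I$ lies in the interior of $I'$.
\item $\Bt^I=\mathcal{O}(Y^I_{\Cp})$ is normalized so that its Gauss valuations $v_r$, $r\in I$, satisfy $v_r(p)=1$ and $v_r([p^\flat])=r$. Thus $\varphi\colon\Bt^I\cong\Bt^{p^{-1}I}$ and $\Bt^{[1,1]}/t^N=B_{\dR}^+/t^N$. The unit balls of $\Bt^I$ and $\Cp$ are their rings of power-bounded elements.
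\item Let $A$ be a solid $\Qp$-algebra. A $G_K$-equivariant vector bundle $V$ over $X_{\Cp,A}$ is a family of finite projective $\Bt^I\otimes A$-modules $V^I$ with semilinear $G_K$-actions, compatible with base change in $I$, together with compatible equivariant isomorphisms $\varphi^*V^I\cong V^{p^{-1}I}$. These form a category $\Vect_K(A)$.
\item We put
\[
B_{\dR,A}^+=\varprojlim_N\,(B_{\dR}^+/t^N\otimes A),\qquad B_{\dR,A}=B_{\dR,A}^+[1/t],
\]
and $B_{\log}=\Bt^{[p^{-1},1]}[\log[p^\flat],1/t]$. The base changes of $V^{[p^{-1},1]}$ to $B^+_{\dR,A}$, $B_{\dR,A}$, $B_{\dR}\otimes A$ and $B_{\log}\otimes A$ are denoted by $V^+_{\dR}$, $V_{\dR}$, $V_{\sdR}$ and $V_{\log}$.
\item By \cite[Proposition 3.5]{Mik}, there is a $G_L$-equivariant injection $L\otimes_{L_0}B_{\log}\to B_{\dR}$. In particular $B_{\log}^{G_L}=L_0$.
\end{itemize}

\begin{definition}\label{def:dR}
A bundle $V\in\Vect_K(A)$ is \emph{de Rham} (resp.\ \emph{strongly de Rham}) if $V_{\dR}$ (resp.\ $V_{\sdR}$) is equivariantly isomorphic to the base change of a finite projective $K\otimes A$-module with trivial action. It is \emph{semistable over $L$} if $V_{\log}$ is $G_L$-equivariantly isomorphic to the base change of a finite projective $L_0\otimes A$-module with trivial action. It is \emph{potentially semistable} if this holds for some $L$. We write $\Vect_K^{\dR}(A)$ for the category of de Rham bundles.
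\end{definition}

These properties are preserved by base change in $A$. For the coefficient rings of \cite{Mik} they agree with the notions used there, where finite projectivity is automatic \cite[Proposition 2.10, Lemmas 2.34 and 3.11]{Mik}.

\section{Bounded algebras}

\subsection{Definitions and basic properties}

\begin{definition}[{\cite[\S2.6]{RC24}}]\label{def:bounded}
For a profinite set $S$, let $P_S$ be the $p$-adic completion of the free solid $\Zp$-algebra $\Zbb_{p,\square}[\Nbb[S]]$. A solid $\Qp$-algebra $A$ is \emph{bounded} if, for every $S$ and every $f\in A(S)$, some multiple $p^kf$ extends to a ring homomorphism $P_S\to A$.
\end{definition}

In the rest of this section, $A$ is bounded.

\begin{definition}
A \emph{model} of $A$ is a Banach algebra $R$ with a homomorphism $R\to A$. Morphisms of models are homomorphisms over $A$ of norm $\le1$. A model is \emph{affinoid} if $R^{\le1}$ is a quotient of some $\Zp\langle X_1,\dots,X_n\rangle$ and $R\to A(\ast)$ is injective.
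\end{definition}

Two models map to their completed tensor product, which is again a model. If $R^{\le1}$ is topologically finitely generated, then the kernel of $R\to A(\ast)$ is finitely generated and closed, and the quotient of $R$ by it is an affinoid model. Hence the affinoid models form a directed system. To \emph{enlarge} $R$ means to pass to a later member of this system.

For a Banach space $E$, put
\[
E_A=(E\otimes A)(\ast).
\]
If $R$ is a model, then $E_R=E\widehat{\otimes}R$ is a Banach space. If $R$ is an affinoid model, then $E_R\to E_A$ is injective, as one sees by taking coordinates in an orthonormal basis of $E$. Thus \emph{an identity between elements of $E_R$ can be checked in $E_A$}.

\begin{definition}
An element $x\in E_A$ is \emph{of finite type} if it lies in $E_R$ for some affinoid model $R$. We let $\|x\|$ be the infimum of the norms of all preimages of $x$ in $E_R$, where $R$ runs over all models.
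\end{definition}

The seminorm $\|\cdot\|$ is in general neither separated nor complete. All limits below are therefore taken inside models.

\begin{lemma}\label{lem:norm}
Let $E$ be a Banach space.
\begin{enumerate}
\item If $S$ is profinite and $x\in(E\otimes A)(S)$, then $\sup_{s\in S}\|x(s)\|<\infty$. In particular, every element of $E_A$ comes from a model.
\item The function $\|\cdot\|$ is an ultrametric seminorm. A multilinear map of Banach spaces of norm $\le c$ induces a multilinear map of seminorm $\le c$ on the spaces $(-)_A$, which preserves elements of finite type.
\item The finite $A(\ast)$-linear combinations of elements of $E$ are of finite type and are dense in $E_A$.
\item If $x\in E_A$ is of finite type and $\|x\|\le\delta\in p^{\Zbb}$, then $x$ has norm $\le\delta$ in $E_R$ for some affinoid model $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $A$ is a quotient of a direct sum of modules $\mathbb{Q}_{p,\square}[T]$. After replacing $S$ by a cover, $x$ lifts to $E\otimes\mathbb{Q}_{p,\square}[T]$ for a single map $T\to A$. By boundedness, some $p^kx$ lifts to $E^{\le1}\otimes_{\Zp}P_T$ along a homomorphism $P_T\to A$. The ring $P_T(\ast)$ is $p$-complete and torsion free, so it is the unit ball of a model $R$. The map $E_R^{\le1}\to(E^{\le1}\otimes_{\Zp}P_T)(\ast)$ is bijective, since both sides are $p$-complete and agree modulo $p$. Hence $\|p^kx(s)\|\le1$ for all $s$.

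(2) Any finitely many models map to a common one, where the assertions are clear.

(3) By (1), for $a\in A(\ast)$ there is a homomorphism $\Qp\langle X\rangle\to A$ sending $X$ to some $p^ka$. So $a$ is of finite type. Density can be checked in a model.

(4) We may assume $\delta=1$. Let $x\in E_R$ with $R$ an affinoid model. Only finitely many coordinates $x_1,\dots,x_n\in R$ of $x$ lie outside $R^{\le1}$. Each has seminorm $\le1$ in $A(\ast)$, so it is the image of $X_i$ under a homomorphism $\Qp\langle X_i\rangle\to A$. The affinoid model obtained as a quotient of $R\langle X_1,\dots,X_n\rangle$ has the required property.
\end{proof}

\begin{lemma}\label{lem:units}
Let $\Ecal$ be a Banach algebra, not necessarily commutative.
\begin{enumerate}
\item If $x\in\Ecal_A$ and $\|x\|<1$, then $1+x$ is a unit. Its inverse has seminorm $\le1$, and is of finite type if $x$ is.
\item Let $e_1,e_2\in\Ecal_A$ be idempotents. Let $f\in e_2\Ecal_Ae_1$ and $f'\in e_1\Ecal_Ae_2$ satisfy $f'f=e_1$ and $ff'=e_2$. If $e_1,e_2,f$ are of finite type, then so is $f'$.
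\item Let $(\Ecal_j)$ be a directed family of closed subalgebras with dense union. Then every idempotent $e\in\Ecal_A$ is conjugate to an idempotent of finite type in some $(\Ecal_j)_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Sum the geometric series in a model. If $x$ is of finite type, the model can be taken affinoid by Lemma~\ref{lem:norm}(4).

(2) Choose $f''\in e_1\Ecal_Ae_2$ of finite type and close to $f'$. Then $k=f''f+1-e_1$ is close to $1$ and $kf'=f''$. Now apply (1).

(3) Choose $e'\in(\Ecal_j)_A$ of finite type and close to $e$. Then $\eta=e'^2-e'$ is small in $(\Ecal_j)_R$ for some affinoid model $R$. In this Banach algebra,
\[
e_0=\tfrac12+(e'-\tfrac12)(1+4\eta)^{-1/2}
\]
is an idempotent close to $e'$. The element $v=1+(e_0-e)(2e-1)$ is a unit by (1), and $ve=e_0v$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $a\in E_A$, $b\in\Lcal(E,E)_A$, $q\in\Lcal(E\otimes E,E)_A$ and $\delta\in p^{\Zbb}$ satisfy $\|a\|\le\delta$, $\|b\|<1$ and $\delta\|q\|<1$. Then the equation
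\[
x=a+bx+q(x,x)
\]
has exactly one solution $x\in E_A$ with $\|x\|\le\delta$. If $a,b,q$ are of finite type, then so is $x$.
\end{lemma}
\begin{proof}
Lift $a,b,q$ to a model $R$ in which the same inequalities hold. If they are of finite type, we can take $R$ affinoid. The contraction principle gives a solution of norm $\le\delta$ in $E_R$. If $x,x'\in E_A$ are two solutions of seminorm $\le\delta$, then $x-x'$ is killed by
\[
1-b-q(x,-)-q(-,x')\in\Lcal(E,E)_A .
\]
This operator is a unit by Lemma~\ref{lem:units}(1), so $x=x'$.
\end{proof}

\subsection{Compact morphisms}

\begin{definition}
Let $\Ccal_A$ be the following additive category. Its objects are the pairs $(E,\pi)$, where $E$ is a Banach space and $\pi\in\Lcal(E,E)_A$ is an idempotent. The morphisms $(E,\pi)\to(F,\pi')$ are the elements of $\pi'\Lcal(E,F)_A\pi$. An \emph{element} of $(E,\pi)$ is an element of $\pi E_A$. An object is \emph{of finite type} if its idempotent is.

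A morphism is \emph{compact} if it lies in $\Kcal(E,F)_A$. The compact morphisms form an ideal, and we let $\Cbar_A$ be the quotient category.
\end{definition}

Even for a Banach algebra $A$, the space $\Lcal(E,F)_A$ is usually smaller than the space of all continuous $A$-linear maps $E_A\to F_A$. We use it because its elements can be approximated by elements of finite type.

A morphism between objects of finite type is called \emph{elementary} if it has the form $\pi'\kappa\pi$, where $\kappa$ is a finite $A(\ast)$-linear combination of operators of finite rank. An elementary morphism is of finite type, and it sends \emph{every} element to an element of finite type. By Lemma~\ref{lem:norm}(3), the elementary morphisms are dense in the compact ones.

\begin{lemma}\label{lem:linear}
Let $d\colon C\to C'$ be a morphism of finite type between objects of finite type, and suppose that it has a left inverse in $\Cbar_A$. If $x\in C$ and $dx$ is of finite type, then $x$ is of finite type.
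\end{lemma}
\begin{proof}
By approximation, we find $h$ of finite type and $\kappa$ elementary such that $\epsilon=1-hd-\kappa$ has seminorm $<1$. Then $x=(1-\epsilon)^{-1}(hdx+\kappa x)$ is of finite type.
\end{proof}

\subsection{Kuranishi's method}
Let $\Ecal=\Ecal^0\oplus\Ecal^1\oplus\Ecal^2$ be a graded Banach algebra, not necessarily commutative, and let $e\in\Ecal^0_A$ be an idempotent. We regard $C^i=e\Ecal^i_Ae$ as an object of $\Ccal_A$.

\begin{lemma}\label{lem:gauge}
Let $d\colon C^0\to C^1$ and $h\colon C^1\to C^0$ be morphisms, and let $c\ge1$ bound the seminorms of $e,d,h$. Let $y\in C^1$ satisfy $\|y\|\le\delta<c^{-3}$ with $\delta\in p^{\Zbb}$. Then there are $u\in C^0$ and $w\in C^1$ of seminorm $\le c^2\delta$ such that
\begin{equation}\label{eq:gauge}
w-du=y+yu-uw\qquad\text{and}\qquad hw\in(h-hdh)(C^1).
\end{equation}
\end{lemma}
\begin{proof}
We look for $u=-hx$ and $w=x-dhx$ with $x\in C^1$. Then $hw=(h-hdh)x$, and the first condition becomes
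\[
x=y-y\cdot hx+hx\cdot(exe-dhx).
\]
The linear term has seminorm $\le c\delta$, and the quadratic term has seminorm $\le c^3$. Lemma~\ref{lem:fixed} gives a solution $x\in\Ecal_A^1$ with $\|x\|\le\delta$. It lies in $C^1$ because the right-hand side does.
\end{proof}

\begin{theorem}\label{thm:Kuranishi}
Let $z\in C^1$ satisfy $z^2=0$. Suppose that the complex
\[
C^0\xrightarrow{\ d\ }C^1\xrightarrow{\ d\ }C^2,\qquad du=zu-uz,\quad dw=zw+wz,
\]
is contractible in $\Cbar_A$. Then there is a unit $v\in\Ecal_A^0$ such that $v^{-1}ev$ and $v^{-1}zv$ are of finite type.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:units}(3), we may assume that $e$ is of finite type. By hypothesis, there are morphisms $h_i\colon C^i\to C^{i-1}$ and compact morphisms $\kappa_0,\kappa_1$ with
\[
h_1d=1-\kappa_0\ \text{ on }C^0,\qquad dh_1+h_2d=1-\kappa_1\ \text{ on }C^1 .
\]
Let $\delta\in p^{\Zbb}$ be small. We write $O(\delta)$ for a quantity whose seminorm is at most $\delta$ times a constant independent of $\delta$.

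Choose $z_0,h_1',h_2'$ of finite type and $\kappa_0',\kappa_1'$ elementary, within $\delta$ of $z,h_1,h_2,\kappa_0,\kappa_1$ respectively. Define $d_0$ by the same formulas as $d$, with $z_0$ in place of $z$. We do not have $d_0^2=0$, and we shall not need it. The morphism $\epsilon_0=1-\kappa_0'-h_1'd_0$ is of finite type and is $O(\delta)$. Put $h=(1-\epsilon_0)^{-1}h_1'$. Then $h$ is of finite type, $h=h_1+O(\delta)$, and
\begin{equation}\label{eq:parametrix}
1-hd_0=(1-\epsilon_0)^{-1}\kappa_0' .
\end{equation}
The endomorphism $\epsilon_1=1-\kappa_1'-d_0h-h_2'd_0$ of $C^1$ is also of finite type and $O(\delta)$.

Apply Lemma~\ref{lem:gauge} to $d_0$, $h$ and $y=z-z_0$. We obtain $u,w=O(\delta)$. The element $v=1+u$ is a unit commuting with $e$, and the first condition in \eqref{eq:gauge} says that
\[
v^{-1}zv=z_0+w .
\]
The second condition and \eqref{eq:parametrix} show that $hw$ is of finite type.

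It remains to show that $w$ is of finite type. From $(z_0+w)^2=0$ we get $d_0w=-z_0^2-w^2$. By the definition of $\epsilon_1$, it follows that
\[
w=a+\epsilon_1w-h_2'(w^2),\qquad\text{where}\quad a=d_0hw+\kappa_1'w-h_2'(z_0^2).
\]
The element $a$ is of finite type, because $hw$ is of finite type and $\kappa_1'$ is elementary. It is $O(\delta)$, because $w$ and $z_0^2=z_0^2-z^2$ are. Thus $w$ is a solution of size $O(\delta)$ of the equation $x=a+\epsilon_1x-h_2'(x^2)$, all of whose coefficients are of finite type. For $\delta$ small, Lemma~\ref{lem:fixed} shows that $w$ is of finite type.
\end{proof}

\section{Approximation of $G_K$-equivariant vector bundles}

\subsection{Group actions and period rings}

\begin{lemma}\label{lem:groups}
Let $G$ be a profinite group with topological generators $g_1,\dots,g_k$.
\begin{enumerate}
\item For a solid $\Zp$-module $M$ with a $G$-action, $M^G=\bigcap_i\Ker(g_i-1)$. A morphism between two such modules is equivariant if it commutes with the $g_i$.
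\item If finitely many elements $n_j\in G$ act trivially on $M$, then so does the closed normal subgroup $N$ which they generate.
\item Suppose that $G$ is free profinite or free pro-$p$ on the $g_i$, and acts continuously by isometries on a Banach algebra $\Lambda$. Let $a_i\in M_n(\Lambda)$ satisfy $\|a_i-1\|<1$. Then there is a continuous cocycle $G\to GL_n(\Lambda)$ with $g_i\mapsto a_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The action makes $M$ a solid $\Zp[[G]]$-module. By compactness, the augmentation ideal is the image of the map $\Zp[[G]]^k\to\Zp[[G]]$, $(\lambda_i)\mapsto\sum\lambda_i(g_i-1)$. Likewise, the kernel of $\Zp[[G]]\to\Zp[[G/N]]$ is the sum of the images of the maps $\Zp[[G\times G]]\to\Zp[[G]]$, $a\otimes b\mapsto a(n_j-1)b$. Surjections of profinite sets are epimorphisms of condensed sets, so this proves (2) and the first assertion of (1). For the second assertion, apply the first to the internal Hom.

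For (3), work modulo $p^m$ in $M_n(\Lambda^{\le1})$. There the $a_i$ have finitely many $G$-translates. These generate a nilpotent group $U_m$ of finite $p$-power exponent, hence a finite $p$-group. By freeness, $g_i\mapsto(a_i,g_i)$ extends to a section of $U_m\rtimes G\to G$. Now pass to the limit over $m$.
\end{proof}

Let $B$ be either $\Cp$ or $\Bt^I$. These rings satisfy the Tate--Sen conditions of \cite[\S3.1]{BC08}. This is due to Tate \cite{Tate67} for $\Cp$. For $\Bt^I$ it is \cite[Proposition 1.1.12]{Ber08}, based on \cite{Col08}; one may first translate $I$ by a power of $\varphi$. We use the conditions in the following form.

\begin{itemize}
\item[(F1)] There is a constant $c\ge1$, independent of $L$, such that for $i=1,2$ every continuous $i$-cocycle $x$ of $H_L$ with values in $B$ is the coboundary of a cochain of norm $\le c\|x\|$. In particular, $\bigcup_LB^{H_L}$ is dense in $B$.
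\item[(F2)] Fix $L$, and let $T_m$ ($m\gg0$) be the normalized traces, which are $\Gamma_L$-equivariant projectors of $B^{H_L}$. There is a constant $c'\ge1$ such that $\|T_m\|\le c'$ and such that, for each $\gamma\ne1$ near $1$ in $\Gamma_L$ and all $m\ge m(\gamma)$, the operator $\gamma-1$ has an inverse of norm $\le c'$ on $\Ker T_m$.
\end{itemize}

Here (F1) is the usual consequence of the first Tate--Sen condition, obtained by taking cup products with elements of trace one as in \cite[\S3.2]{Tate67}.

For $B=\Cp$, the operator $T_m$ has finite rank. For $B=\Bt^I$, put $\Lambda^I=(\Bt^I)^{H_L}$. Then $T_m$ commutes with restriction in $I$, and its image is the ring of functions on a closed annulus whose radii correspond to the endpoints of $I$. Therefore
\begin{equation}\label{eq:compact}
\res\circ T_m\colon\Lambda^{I'}\to\Lambda^I\quad\text{is compact if }I\Subset I'.
\end{equation}

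We also use the following gluing properties.
\begin{itemize}
\item[(F3)] If $I\cap J\neq\emptyset$, the sequence $0\to\Bt^{I\cup J}\to\Bt^I\oplus\Bt^J\to\Bt^{I\cap J}\to0$ is exact. For an affinoid algebra $R$, finite projective modules glue along the corresponding covering for the rings $\Bt^I\otimes R$.
\end{itemize}
This holds because $\Bt^I$ is strongly noetherian \cite{Ked16}; see \cite[Theorem 2.7.7]{KL15}. By (F1), the sequence for the rings $\Lambda^I$ is exact as well. Both sequences split as sequences of Banach spaces.

A finite projective $\Lambda\otimes A$-module, for a Banach algebra $\Lambda$, is determined by its module of elements $e\Lambda_A^n$. It defines the object $(\Lambda^n,e)$ of $\Ccal_A$. If $\sigma\colon\Lambda\to\Lambda'$ is a continuous homomorphism, then a $\sigma$-semilinear map $e\Lambda^n_A\to e'\Lambda_A'^{n'}$ is $x\mapsto a\sigma(x)$ for a unique matrix $a=e'a\sigma(e)$. It therefore defines a morphism of $\Ccal_A$, compatibly with composition.

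\subsection{The Herr complex}
In the rest of this section, $A$ is \emph{nuclear} and bounded. The matrix $(a_g)_g$ of a semilinear action of a profinite group $G$ on $e\Lambda_A^n$ then lies in $C(G,M_n(\Lambda))_A$. Lifting it to a model, we see that
\begin{equation}\label{eq:cont}
\text{the restriction of $(a_g-e)_g$ to a small open subgroup has small seminorm.}
\end{equation}

\begin{lemma}\label{lem:descent}
Let $W$ be a finite projective $B\otimes A$-module with a semilinear $G_K$-action. For all sufficiently large $L$, there is a presentation $W=eB_A^n$ with $e\in M_n(B^{H_L})_A$ in which $H_L$ acts coordinatewise. In particular, $M=W^{H_L}=e(B^{H_L})_A^n$ is finite projective, and $W$ is its base change.
\end{lemma}
\begin{proof}
Consider the complex of continuous cochains of $H_L$ with values in $B$. For $i=1,2$, let $\pi_i$ be a projector of norm $\le1$ onto the $i$-cocycles. By (F1), $d$ has a linear section $s_i$ of norm $\le c$ on the $i$-cocycles. Then $h_1=s_1\pi_1$ and $h_2=(1-\pi_1)s_2\pi_2$ have norm $\le c$ and satisfy
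\begin{equation}\label{eq:homotopy}
dh_1+h_2d=1,\qquad h_1dh_1=h_1 .
\end{equation}
Moreover $1-h_1d$ projects $B$ onto $B^{H_L}$. Hence $(B\otimes A)^{H_L}=B^{H_L}\otimes A$.

By Lemma~\ref{lem:units}(3), we can write $W=eB_A^n$ with $e\in M_n(B^{H_L})_A$ for some $L$. Let $H_L$ act on $B_A^n=W\oplus(1-e)B_A^n$ by the given action on the first summand and coordinatewise on the second. This action is given by a cocycle $1+y$. By \eqref{eq:cont}, we can make $\|y\|$ as small as we like by enlarging $L$, and this does not change $c$.

Apply Lemma~\ref{lem:gauge} to $\Ecal^i=C(H_L^i,M_n(B))$ with the cup product, the idempotent $1$, and the maps $d$ and $h_1$. We obtain small $u,w$ with $h_1w=0$ and
\[
(1+y(g))\,g(1+u)=(1+u)(1+w(g)).
\]
Then $1+w$ is a cocycle, that is, $dw=-w^2$. By \eqref{eq:homotopy} we get $w=-h_2(w^2)$, so $w=0$ by the uniqueness in Lemma~\ref{lem:fixed}. Thus the columns of $1+u$ form an $H_L$-invariant basis. In this basis, the projector onto $W$ has $H_L$-invariant entries.
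\end{proof}

If $B=\Bt^{I_0}$ and $I\subset I_0$, we write $M^I$ for the base change of $M$ to $\Lambda^I\otimes A$. For $\gamma\in\Gamma_L$, we put
\[
D(I)=[M^I\xrightarrow{\gamma-1}M^I],
\]
regarded as a complex in $\Ccal_A$.

\begin{lemma}\label{lem:TS}
In the situation of Lemma~\ref{lem:descent}, the following statements hold for all $\gamma\neq1$ sufficiently close to $1$ in $\Gamma_L$.
\begin{enumerate}
\item If $B=\Cp$, then $\gamma-1\colon M\to M$ is invertible in $\Cbar_A$.
\item If $B=\Bt^{I_0}$ and $I\Subset I'\subset I_0$ are given, then $\res\colon D(I')\to D(I)$ is null-homotopic in $\Cbar_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_\gamma$ be the matrix of $\gamma$ on $M$, and put
\begin{equation}\label{eq:extend}
a'_\gamma=a_\gamma+(1-e)\gamma(1-e).
\end{equation}
The endomorphism $x\mapsto a'_\gamma\gamma(x)$ of the free module commutes with $e$ and induces $\gamma$ on $M$. Passing to direct summands, it suffices to treat the operator $\partial=a'_\gamma\gamma-1$ on the free module.

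By \eqref{eq:cont}, we may assume that $\|a'_\gamma-1\|<c'^{-2}$. Take $m\ge m(\gamma)$ and put $Q=1-T_m$. On $(\Ker T_m)^n$ we have
\[
Q\partial=(\gamma-1)+Q(a'_\gamma-1)\gamma .
\]
This is invertible by (F2) and Lemma~\ref{lem:units}(1). Let $s$ be its inverse, precomposed with $Q$. Then $s\partial Q=Q$ and $Q\partial s=Q$, that is,
\[
1-s\partial=(1-s\partial)T_m,\qquad 1-\partial s=T_m(1-\partial s).
\]
If $B=\Cp$, both operators are compact, which proves (1). In case (2), $s$ commutes with restriction, so both operators become compact after composition with $\res$ by \eqref{eq:compact}. Thus $\res\circ s$ is a null-homotopy in $\Cbar_A$.
\end{proof}

Put $I_k=[p^{-k},p^{k-1}]$. Let $V\in\Vect_K(A)$, and choose $L$ for which the conclusion of Lemma~\ref{lem:descent} holds for $V^{I_3}$. Then $M^I=(V^I)^{H_L}$ for all $I\subset I_3$. For $I=[r,s]\subset I_3$ with $s\ge pr$, put $I^-=[r,s/p]$. The \emph{Herr complex} $\Hcal(I)$ is the fiber of
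\[
\varphi-\res\colon D(I)\to D(I^-),
\]
where $\varphi$ denotes restriction to $[pr,s]$ followed by Frobenius.

\begin{proposition}\label{prop:Herr}
For all $\gamma\ne1$ sufficiently close to $1$, the complex $\Hcal(I_1)$ is contractible in $\Cbar_A$.
\end{proposition}
\begin{proof}
We first show that the restriction maps $\Hcal(I_3)\to\Hcal(I_2)\to\Hcal(I_1)$ are homotopy equivalences in $\Ccal_A$. For $I\subset I'$, let $D(I',I)$ be the cone of $D(I')\to D(I)$. The sequence $M^{I\cup J}\to M^I\oplus M^J\to M^{I\cap J}$ is a direct summand of a sum of copies of the split sequence for the rings $\Lambda^I$. It is therefore split exact in $\Ccal_A$, and
\begin{equation}\label{eq:excision}
D(I\cup J,I)\to D(J,I\cap J)\quad\text{is a homotopy equivalence.}
\end{equation}
Up to shift, the cone of $\Hcal(I')\to\Hcal(I)$ is the cone of
\[
\varphi-\res\colon D(I',I)\to D(I'^-,I^-).
\]
Let $I=[r,s]$. It suffices to consider the following two cases.

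If $I'=[r/p,s]$, then $\res$ is an equivalence by \eqref{eq:excision}. Since $I'^-=p^{-1}I$, the map $\varphi$ factors through the contractible complex $D(I,I)$.

If $I'=[r,ps]$, then $I'^-=I$, so $\res$ factors through $D(I,I)$. The map $\varphi$ is the composite of the equivalence \eqref{eq:excision} for $J=[pr,ps]$ with an isomorphism.

In both cases $\varphi-\res$ is an equivalence, as claimed.

Now we work in the homotopy category of $\Cbar_A$, with the triangles
\[
D(I_k^-)[-1]\to\Hcal(I_k)\to D(I_k).
\]
We have $I_k\Subset I_{k+1}$ and $I_k^-\Subset I_{k+1}^-$, so the restriction maps vanish on the outer terms by Lemma~\ref{lem:TS}(2). Hence $\Hcal(I_3)\to\Hcal(I_2)$ factors through $D(I_2^-)[-1]$, which maps to zero in $\Hcal(I_1)$. Thus $\Hcal(I_3)\to\Hcal(I_1)$ is both zero and an isomorphism.
\end{proof}

\subsection{The approximation theorem}

\begin{theorem}\label{thm:approx}
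Let $A$ be a nuclear bounded algebra. Then base change is an equivalence
\[
\varinjlim_R\Vect_K(R)\xrightarrow{\ \sim\ }\Vect_K(A),
\]
where $R$ runs over the affinoid models of $A$.
\end{theorem}
\begin{proof}
First, we prove full faithfulness. Faithfulness follows from the injectivity of $\Bt^I_R\to\Bt^I_A$. For fullness, we pass to the internal Hom. It then suffices to consider $V_R\in\Vect_K(R)$ and a section $x=(x^I)_I$ of its base change to $A$ which is fixed by $\varphi$ and $G_K$.

Apply Lemma~\ref{lem:descent} over $R$ to $V_R^{I_3}$. The resulting Herr complex $\Hcal(I_1)$ over $A$ is of finite type, and $x^{I_1}$ is a $0$-cocycle. By Proposition~\ref{prop:Herr} and Lemma~\ref{lem:linear}, we have $x^{I_1}\in V_R^{I_1}$ after enlarging $R$. By Frobenius and (F3), every $x^I$ lies in $V_R^I$. Invariance over $R$ follows from invariance over $A$.

Next, let $V\in\Vect_K(A)$. Choose $L/K$ Galois as in Lemma~\ref{lem:descent} for $V^{I_3}$. After adjoining a $p$-power root of unity to $L$, we may assume that $\Gamma_L\cong\Zp$ has a generator $\gamma$ for which Proposition~\ref{prop:Herr} holds for $\End(V)$. Put $I=I_1$ and $M^I=e(\Lambda^I_A)^n$. Consider the graded Banach algebra with
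\begin{gather*}
\Ecal^0=M_n(\Lambda^I),\qquad\Ecal^1=M_n(\Lambda^{I^-})[\varphi]\oplus M_n(\Lambda^I)[\gamma],\\
\Ecal^2=M_n(\Lambda^{I^-})[\varphi][\gamma].
\end{gather*}
Here $[\varphi]$ and $[\gamma]$ are anticommuting symbols of square zero, with $[\varphi]b=\varphi(b)[\varphi]$ and $[\gamma]b=\gamma(b)[\gamma]$. Let $a_\varphi,a_\gamma$ be the matrices of $\varphi,\gamma$ on $M^I$, and put
\[
f=a_\varphi[\varphi],\qquad g=a_\gamma[\gamma],\qquad z=f+g .
\]
Then $z\in e\Ecal^1_Ae$, and the relation $\varphi\gamma=\gamma\varphi$ says that $z^2=0$.

The linearizations of $\varphi$ and $\gamma$ are isomorphisms. Hence
\begin{gather*}
C^0=\End(M^I),\qquad C^1=\End(M^{I^-})f\oplus\End(M^I)g,\\
C^2=\End(M^{I^-})fg,
\end{gather*}
and the differentials are
\begin{align*}
du&=(\varphi u-u)f+(\gamma u-u)g,\\
d(af+bg)&=\bigl((\varphi b-b)-(\gamma a-a)\bigr)fg .
\end{align*}
So $C^\bullet$ is isomorphic in $\Ccal_A$ to the Herr complex of $\End(V)$. By Theorem~\ref{thm:Kuranishi}, after a change of basis, $e$, $a_\varphi$ and $a_\gamma$ are defined over an affinoid model $R$.

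We obtain a module $M_R=e(\Lambda^I_R)^n$ with operators $\varphi$ and $\gamma$. They commute because they do so over $A$. After enlarging $R$, their linearizations are isomorphisms by Lemma~\ref{lem:units}(2). For $k$ large, the matrix \eqref{eq:extend} of $\gamma^{p^k}$ is within $p^{-1}$ of $1$ over $A$ by \eqref{eq:cont}. By Lemma~\ref{lem:norm}(4), we may assume that the same holds over $R$. By Lemma~\ref{lem:groups}(3), the action of $\gamma^{p^k\Zbb}$ on $M_R$ extends continuously to its closure in $\Gamma_L$. Hence the action of $\gamma^{\Zbb}$ extends continuously to $\Gamma_L$, and the extension commutes with $\varphi$.

Extend scalars from $\Lambda_R^I$ to $\Bt^I_R$ and glue the Frobenius translates by (F3). This gives $V_R\in\Vect_L(R)$. Its base change to $A$ is identified with $V$ over $I$, and the identification is $G_L$-equivariant by Lemma~\ref{lem:groups}(1) applied to $\Gamma_L$. It extends to all intervals by Frobenius and (F3).

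Finally, let $\sigma$ run over representatives of $G_K/G_L$. The action of $\sigma$ is a morphism $\sigma^*V\to V$ in $\Vect_L(A)$. By full faithfulness for $L$, it preserves $V_R$ after enlarging $R$. So $G_K$ acts on $V_R$, and it acts continuously since $G_L$ is open. This descends $V$ to $\Vect_K(R)$.
\end{proof}

\begin{corollary}\label{cor:line}
Let $A$ be a nuclear bounded $K_0$-algebra. Every $G_K$-equivariant line bundle over $X_{\Cp,A}$ is isomorphic to $\mathcal{O}(\delta)\otimes_AM$ for a continuous character $\delta\colon K^\times\to A^\times$ and an invertible $A$-module $M$. Here $\mathcal{O}(\delta)$ is as in \cite[Definition 4.1]{Mik}.
\end{corollary}
\begin{proof}
Descend the bundle to an affinoid model $R$ containing $K_0$. The descended bundle has rank one, because the idempotents defining its rank decomposition can be tested over $A$. Over $R$, the assertion is \cite[Theorem 4.3]{Mik}.
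\end{proof}

\section{De Rham bundles and the $p$-adic monodromy theorem}

\subsection{Approximation of de Rham bundles}
In this subsection, $A$ is nuclear and bounded, and $R$ is an affinoid model of $A$.

\begin{lemma}\label{lem:invariants ft}
Let $W$ be a finite projective $(B_{\dR}^+/t^N)\otimes R$-module with a semilinear $G_K$-action, and let $x\in W\otimes_RA$. If the cochain $dx=(gx-x)_{g\in G_K}$ is of finite type, then so is $x$. In particular, invariant elements are of finite type.
\end{lemma}
\begin{proof}
Let $N=1$. Choose a presentation of $W$ over $R$ as in Lemma~\ref{lem:descent}, and let $h_1$ be as in \eqref{eq:homotopy}. Then $x_1=e\,h_1(dx|_{H_L})$ is of finite type, and $x-x_1$ is fixed by $H_L$. The element $(\gamma-1)(x-x_1)$ is of finite type, so $x-x_1$ is of finite type by Lemmas~\ref{lem:TS}(1) and~\ref{lem:linear}.

For general $N$, the image of $x$ modulo $t$ is of finite type. After subtracting a lift of finite type and enlarging $R$, we apply induction to $tW$.
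\end{proof}

\begin{proposition}\label{prop:dR descends}
Let $V_R\in\Vect_K(R)$, and suppose that its base change $V$ to $A$ is de Rham. Then $V_R$ becomes de Rham after enlarging $R$.
\end{proposition}
\begin{proof}
Choose an equivariant isomorphism $U\colon D\otimes_{K\otimes A}B_{\dR,A}\to V_{\dR}$. We may assume that $D$ comes from a finite projective $K\otimes R$-module $D_R$. Put
\[
P=D_R\otimes_{K\otimes R}B^+_{\dR,R},\qquad P'=(V_R)_{\dR}^+ .
\]
Let $h\geq 0$ bound the orders of the poles of $U$ and $U^{-1}$ with respect to the base changes of these lattices.

By Lemma~\ref{lem:invariants ft}, the classes of $U$ and $U^{-1}$ modulo $t^{h+1}$ are of finite type. After enlarging $R$, we may therefore choose
\[
U_R\in t^{-h}\Hom(P,P'),\qquad U_R'\in t^{-h}\Hom(P',P)
\]
congruent to $U$ and $U^{-1}$ modulo $t^{h+1}$. Then $U_R'U_R\equiv1$ and $U_RU_R'\equiv1$ modulo $t$, and $g(U_R)\equiv U_R$ modulo $t^{h+1}$ for all $g\in G_K$. Indeed, these congruences hold over $A$. Consequently $U_R\colon P[1/t]\to P'[1/t]$ is an isomorphism, its inverse has a pole of order $\le h$, and
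\[
U_R^{-1}g(U_R)\equiv1\pmod t .
\]

Thus $P''=U_R(P)$ is a $G_K$-stable lattice in $(V_R)_{\dR}$, and $t^iP''/t^{i+1}P''\cong D_R\otimes_K\Cp(i)$ equivariantly. For $i>0$ these modules have no $G_K$-cohomology, by Tate's theorem (see \cite[Lemma 2.17]{Mik}). Hence $(P'')^{G_K}\to(P''/t)^{G_K}=D_R$ is bijective. Its inverse induces an equivariant map $P\to P''$ which is an isomorphism modulo $t$, and so is an isomorphism.
\end{proof}

\subsection{Reduction to nuclear algebras}
Now let $A$ be any bounded algebra. We use the nuclearization functor (cf.\ \cite[\S5]{And21}), which is defined on solid $\Qp$-modules by
\[
M^{\nuc}(S)=(C(S,\Qp)\otimes M)(\ast).
\]

\begin{lemma}\label{lem:nuc}
The algebra $A^{\nuc}$ is nuclear and bounded. The map $A^{\nuc}\to A$ induces a bijection $E_{A^{\nuc}}\to E_A$ for every Banach space $E$, and the two algebras have the same models.
\end{lemma}
\begin{proof}
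The functor $M\mapsto M^{\nuc}$ is lax monoidal and commutes with colimits. It has a natural map to the identity, which is an isomorphism on nuclear modules. By $p$-completeness, as in Lemma~\ref{lem:norm}(1), it sends $M=\mathbb{Q}_{p,\square}[T]$ to the Banach space with unit ball $\Zbb_{p,\square}[T](\ast)$, and $(E\otimes M^{\nuc})(\ast)=(E\otimes M)(\ast)$ for this $M$.

Writing $A$ as a colimit of such modules shows that $A^{\nuc}$ is nuclear and that $E_{A^{\nuc}}=E_A$. By functoriality, every model $R=R^{\nuc}$ of $A$ factors uniquely through $A^{\nuc}$. By Lemma~\ref{lem:norm}(1) for $E=C(S,\Qp)$, every map $S\to A^{\nuc}$ factors through a model. Hence $A^{\nuc}$ is bounded.
\end{proof}

Over $A$, property \eqref{eq:cont} can fail. An example is the character $\gamma\mapsto1+X$ of $\Zp$ with values in $\Zp[[X]][1/p]$, where $\Zp[[X]]$ has its profinite topology. We recover the continuity that we need from the de Rham condition, using the following Schwarz lemma.

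\begin{lemma}\label{lem:Schwarz}
Let $I\Subset I'$, with $1$ in the interior of $I'$. Let $\theta_N\colon\Bt^{I'}\to B_{\dR}^+/t^N$ be the natural surjection. For every $\delta>0$, there are $N$ and $\sigma\in\Lcal(B^+_{\dR}/t^N,\Bt^I)$ such that $\|\res-\sigma\theta_N\|\le\delta$.
\end{lemma}
\begin{proof}
The kernel of $\theta_N$ is generated by $\xi^N$, where $\xi=p-[p^\flat]$, and $v_r(\xi)=\min(1,r)$. Let $\ell$ be the affine function which agrees with $\min(1,r)$ at the endpoints of $I'$. Then $\min(1,r)-\ell(r)\ge\epsilon$ on $I$ for some $\epsilon>0$.

Let $x=\xi^Nx_1\in\Bt^{I'}$ have norm $\le1$. The function $r\mapsto v_r(x_1)+N\ell(r)$ is concave. At the endpoints of $I'$ it equals $v_r(x)\ge0$, so it is nonnegative on $I'$. Hence $v_r(x)\ge N\epsilon$ for $r\in I$.

Let $\pi$ be a projector of norm $\le1$ onto $\Ker\theta_N$. Then $\|\res\circ\pi\|\le\delta$ for large $N$, and $\res\circ(1-\pi)$ factors through $\theta_N$.
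\end{proof}

We give a finite projective module the seminorm induced by a presentation. Different presentations give equivalent seminorms.

\begin{lemma}\label{lem:norm cont}
Let $V\in\Vect_K^{\dR}(A)$ and $x\in V^I$. Then $\|gx-x\|\to0$ as $g\to1$ in $G_K$.
\end{lemma}
\begin{proof}
If $E$ is a Banach representation of $G_K$ and $b\in E_A$, then $\|gb-b\|\to0$, as one sees in a model. Hence the elements $x$ with the stated property form a submodule of $V^I$. We may therefore assume that $x$ comes from $V^{I'}\subset(\Bt_A^{I'})^n$, with $I'$ as in Lemma~\ref{lem:Schwarz}.

By Lemma~\ref{lem:norm}(1), the seminorms of the elements $gx-x\in V^{I'}$ are bounded by a constant $c$. For $\delta$, $N$ and $\sigma$ as in Lemma~\ref{lem:Schwarz}, we get
\[
\|\res(gx-x)\|\le\max\bigl(c\delta,\ \|\sigma\|\cdot\|\theta_N(gx-x)\|\bigr).
\]
It is thus enough to show that $\|\theta_N(gx-x)\|\to0$ for each fixed $N$.

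Since $V$ is de Rham, for some $h$ we can write $x=\sum_ib_ix_i$ in $V_{\dR}$ as a finite sum, with $b_i\in t^{-h}B^+_{\dR,A}$ and with invariant $x_i\in t^{-h}V^+_{\dR}$. Then $gx-x=\sum_i(gb_i-b_i)x_i$. The elements $gb_i-b_i$ tend to $0$ in $(t^{-h}B_{\dR}^+/t^{N+h}B_{\dR}^+)_A$. So $gx-x$ tends to $0$ in $(t^{-2h}B^+_{\dR}/t^NB^+_{\dR})_A^n$. This suffices, because $B^+_{\dR}/t^N$ is a direct summand of the Banach space $t^{-2h}B^+_{\dR}/t^NB^+_{\dR}$.
\end{proof}

\begin{proposition}\label{prop:nuc}
Base change gives an equivalence $\Vect_K^{\dR}(A^{\nuc})\simeq\Vect_K^{\dR}(A)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:nuc}, the rings $\Bt^I\otimes A$, $K\otimes A$ and $B_{\dR,A}$ have the same elements as their analogues for $A^{\nuc}$. So they have the same finite projective modules and semilinear maps. By Lemma~\ref{lem:groups}(1), equivariance can be tested on individual elements of $G_K$. Therefore $\Vect_K(A^{\nuc})\to\Vect_K(A)$ is fully faithful, and a bundle is de Rham if and only if its base change is.

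Let $V\in\Vect^{\dR}_K(A)$, and let $V'^I$ be the finite projective $\Bt^I\otimes A^{\nuc}$-module with the same elements as $V^I$. The abstract group $G_K$ acts on $V'^I$, and we must show that this action comes from a condensed one. By Lemma~\ref{lem:groups}(1), such a condensed action is unique and is compatible with restriction and Frobenius. It suffices to construct it on an open normal subgroup $G_L$, since uniqueness makes it compatible with conjugation by $G_K$.

Write $V^I=e(\Bt^I_A)^n$ and define $a_g'$ as in \eqref{eq:extend}. By Lemma~\ref{lem:norm cont}, applied to the columns of $e$, we can choose $L$ such that $\|a_g'-1\|<1$ for all $g\in G_L$. Choose a finite presentation of $G_L$, with free profinite group $F$ on generators $g_1,\dots,g_k$. Lift the $a'_{g_i}$ to a model in which the same inequalities hold. Lemma~\ref{lem:groups}(3) then gives a semilinear action of $F$ on $(\Bt^I\otimes A^{\nuc})^n$.

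The idempotent $e$ commutes with the $g_i$, hence with $F$. So $F$ acts on $V'^I$. After base change to $A$, this action agrees with the given one on the generators, hence on all of $F$. In particular, the finitely many relations of $G_L$ act trivially on $V'^I$. By Lemma~\ref{lem:groups}(2), the action factors through $G_L$.
\end{proof}

\subsection{The $p$-adic monodromy theorem}
The easy implications hold for all solid algebras. They need a short argument, because $A$ may fail to be flat over $\Qp$.

\begin{lemma}\label{lem:easy}
Let $A$ be any solid $\Qp$-algebra. Then $(B_{\dR}\otimes A)^{G_L}=L\otimes A$. Potentially semistable bundles over $X_{\Cp,A}$ are strongly de Rham, and strongly de Rham bundles are de Rham.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_k$ generate $G_L$. For $h\ge0$ and $N\ge1$, put $E=t^{-h}B_{\dR}^+$ and $E_N=E/t^NB_{\dR}^+$. Evaluation at the $g_i$ embeds the continuous $1$-cocycles with values in $E_N$ as a closed subspace of $E_N^k$. The coboundaries have finite codimension in this subspace by Tate's theorem, so they are closed by the open mapping theorem.

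Passing to the limit, the map $(g_i-1)_i\colon E\to E^k$ has kernel $L$ and closed image. Its image and cokernel are Fr\'echet spaces, hence flat. So its kernel after tensoring with $A$ is $L\otimes A$. The first assertion now follows from Lemma~\ref{lem:groups}(1).

Let $V$ be semistable over $L$, which we may take Galois over $K$. Then $V_{\sdR}$ is the base change of the finite projective $L\otimes A$-module $V_{\sdR}^{G_L}$. By Galois descent for $L/K$, the bundle $V$ is strongly de Rham. The last assertion follows by base change to $B_{\dR,A}$.
\end{proof}

\begin{theorem}[$p$-adic monodromy theorem]\label{thm:main}
Let $A$ be a bounded solid $\Qp$-algebra. Then base change is an equivalence
\[
\varinjlim_R\Vect^{\dR}_K(R)\xrightarrow{\ \sim\ }\Vect^{\dR}_K(A),
\]
where $R$ runs over the affinoid models of $A$. Moreover, for $V\in\Vect_K(A)$, being de Rham, strongly de Rham and potentially semistable are equivalent conditions.
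\end{theorem}
\begin{proof}
For the first assertion, Lemma~\ref{lem:nuc} and Proposition~\ref{prop:nuc} allow us to assume that $A$ is nuclear. It then follows from Theorem~\ref{thm:approx} and Proposition~\ref{prop:dR descends}.

A de Rham bundle $V$ therefore comes from a de Rham bundle $V_R$ over an affinoid algebra. By Theorem~\ref{thm:Mikami}, $V_R$ is potentially semistable, and hence so is $V$. The remaining implications are in Lemma~\ref{lem:easy}.
\end{proof}

For $L/K$ Galois, a filtered $(\varphi,N,\mathrm{Gal}(L/K))$-module with coefficients in $A$ is a finite projective $L_0\otimes A$-module $D$ with the usual operators, together with a finite filtration of $(L\otimes_{L_0}D)^{\mathrm{Gal}(L/K)}$ whose graded pieces are finite projective \cite[Definition 3.41]{Mik}. Let $\Fil^{\varphi,N,G_K}_{K,A}$ be the colimit of these categories over $L$. For an affinoid algebra $R$, there is a tensor equivalence $\Fil^{\varphi,N,G_K}_{K,R}\simeq\Vect_K^{\dR}(R)$ compatible with base change \cite[Theorem 3.52, Lemma 3.54]{Mik}.

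\begin{corollary}\label{cor:Fil}
For every bounded algebra $A$, there is a tensor equivalence $\Fil^{\varphi,N,G_K}_{K,A}\simeq\Vect_K^{\dR}(A)$, compatible with base change in $A$.
\end{corollary}
\begin{proof}
An object or morphism on the left is given by finitely many elements of $A(\ast)$ satisfying polynomial identities. The ring $A(\ast)$ is the directed union of its affinoid models $R$. So the left side is the colimit of the categories $\Fil^{\varphi,N,G_K}_{K,R}$, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\section{Unbounded coefficient rings}

\subsection{Subalgebras of bounded algebras}
The following proof adapts the intersection argument of Berger--Colmez \cite{BC08}, which is also used in \cite[\S3.2]{Mik}.

\begin{theorem}\label{thm:sub}
Let $A$ be a solid subalgebra of a bounded algebra $A'$ such that $A'/A$ is flat over $\Qp$. Then $V\in\Vect_K(A)$ is strongly de Rham if and only if it is potentially semistable.
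\end{theorem}
\begin{proof}
By Lemma~\ref{lem:easy}, we may assume that $V$ is strongly de Rham. By Theorem~\ref{thm:main}, its base change $V'$ to $A'$ is semistable over some $L$.

For any injection $F\to F'$ of solid $\Qp$-modules, the flatness of $A'/A$ gives
\begin{equation}\label{eq:cartesian}
F\otimes A=(F\otimes A')\times_{F'\otimes A'}(F'\otimes A).
\end{equation}
Indeed, $0\to A\to A'\to A'/A\to0$ stays exact after tensoring with $F$ or $F'$, and $F\otimes(A'/A)\to F'\otimes(A'/A)$ is injective.

Put $D=V_{\sdR}^{G_L}$. It is a finite projective $L\otimes A$-module which trivializes $V_{\sdR}$. Let $D'$ be a finite projective $L_0\otimes A'$-module which trivializes $V'_{\log}$. Taking invariants in $V'_{\sdR}$ and using Lemma~\ref{lem:easy}, we identify
\[
D\otimes_AA'=L\otimes_{L_0}D',
\]
compatibly with the two trivializations. Apply \eqref{eq:cartesian} to $L\otimes_{L_0}B_{\log}\subset B_{\dR}$. The two trivializations, and also their inverses, glue to a $G_L$-equivariant isomorphism
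\begin{equation}\label{eq:glued}
D\otimes_{L_0\otimes A}(B_{\log}\otimes A)\cong L\otimes_{L_0}V_{\log}.
\end{equation}

An $L_0$-linear retraction $L\to L_0$ defines a $B_{\log}\otimes A$-linear projector $\pi$ of the right side onto $V_{\log}$. Over $A'$, it preserves $D\otimes_AA'=L\otimes_{L_0}D'$. By \eqref{eq:cartesian} for $L\subset L\otimes_{L_0}B_{\log}$, it preserves $D$. Therefore \eqref{eq:glued} identifies $V_{\log}$ with the base change of the finite projective $L_0\otimes A$-module $\pi(D)$.
\end{proof}

\begin{lemma}\label{lem:algaff}
Every algebraic-affinoid algebra $A$ embeds into a Banach algebra $A'$ with $A'/A$ flat. The same holds for the tensor product of $A$ with any Banach algebra.
\end{lemma}
\begin{proof}
Write $A=R[X_1,\dots,X_k]/J$ with $R$ affinoid. Let $A_{\le n}$ be the image of the polynomials of degree $\le n$. It is a finite $R$-module, hence a Banach space, and $A=\varinjlim_nA_{\le n}$.

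Let $\bar f$ denote the top-degree form of a polynomial $f$. Choose $f_1,\dots,f_l\in J$, of degrees $d_i$, such that the $\bar f_i$ generate the ideal $\bar J$ of top-degree forms of $J$. Ideals of $R\langle X_1,\dots,X_k\rangle$ are closed. By the open mapping theorem, there is therefore a constant $c$ such that each homogeneous $g\in\bar J$ can be written as $\sum g_i\bar f_i$, with $g_i$ homogeneous of degree $\deg g-d_i$ and $\|g_i\|\le c\|g\|$ for the Gauss norm.

Choose $\rho\in p^{\Nbb}$ with $\rho\ge c\max_i\|f_i\|$, and let $\|\cdot\|_\rho$ be the Gauss norm with $\|X_j\|_\rho=\rho$. Suppose that $a\in A_{\le n}$ is represented by a polynomial $F$ of degree $>n$. Then $\bar F\in\bar J$, and we write $\bar F=\sum g_i\bar f_i$ as above. We have
\[
\|g_i(f_i-\bar f_i)\|_\rho\le c\rho^{-d_i}\|\bar F\|_\rho\cdot\|f_i\|\rho^{d_i-1}\le\|F\|_\rho .
\]
So $F-\sum g_if_i$ represents $a$, has smaller degree, and has no larger norm.

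It follows that the quotient seminorm of $\|\cdot\|_\rho$ on $A$ induces the Banach topology on each $A_{\le n}$. Let $A'$ be the completion of $A$. Then each $A_{\le n}$ is a closed subspace of $A'$, and $A'/A=\varinjlim_nA'/A_{\le n}$ is flat. The last assertion follows since Banach spaces are flat.
\end{proof}

\subsection{Fr\'echet algebras}

\begin{theorem}\label{thm:Frechet}
Let $A=\varprojlim_nA_n$ be a countable inverse limit of Banach algebras, and let $V\in\Vect_K^{\dR}(A)$. Then there are idempotents $e_L\in A$, indexed by the finite Galois extensions $L/K$ and converging to $1$, such that the base change of $V$ to $e_LA$ is semistable over $L$. In particular, if $A$ has only finitely many idempotents, then $V$ is potentially semistable.
\end{theorem}
\begin{proof}
Let $V_n$ be the base change of $V$ to $A_n$. By Corollary~\ref{cor:Fil}, it corresponds to a filtered $(\varphi,N,G_K)$-module. The quotient of this module by the invariants of the inertia group of $L$ is a finite projective $A_n$-module. Its vanishing locus is defined by an idempotent $e_{L,n}\in A_n$. These idempotents are compatible in $n$, and $e_{L,n}=1$ for $n$ fixed and $L$ large. They define idempotents $e_L\in A$ converging to $1$. By unramified Galois descent, $V_n$ is semistable over $L$ on $e_{L,n}A_n$. Replacing $A$ by $e_LA$, we may assume that every $V_n$ is semistable over $L$.

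Let $D$ be a finite projective $K\otimes A$-module which trivializes $V_{\dR}$, and put $D_n=(V_n)_{\log}^{G_L}$. Then $L\otimes_{L_0}D_n=(L\otimes_KD)\otimes_AA_n$. A retraction $L\to L_0$ defines projectors onto the $D_n$, compatibly in $n$. So $D_n=D_\infty\otimes_AA_n$ for an $L_0\otimes A$-linear direct summand $D_\infty$ of $L\otimes_KD$.

It remains to pass to the limit in the trivializations of the $(V_n)_{\log}$. Let $d$ bound the rank of $D$. Let $h$ bound the orders of the poles of the trivialization of $V_{\dR}$ and of its inverse. Then $N^d=0$ on $D_n$ (see the proof of \cite[Lemma 3.46]{Mik}), and the jumps of the filtration lie in $[-h,h]$. Put $I=[p^{-1},1]$. By \cite[Lemma 3.47, Construction 3.51]{Mik} and base change, we have $t^hP_n\subset V_n^I\subset t^{-h}P_n$, where
\[
P_n=\exp(N\log[p^\flat])\bigl(D_n\otimes_{L_0\otimes A_n}(\Bt^I\otimes A_n)\bigr).
\]
Hence the trivializations and their inverses have matrix entries in $E\otimes A_n$ for the fixed Banach space $E=t^{-h}\bigoplus_{i<d}\Bt^I(\log[p^\flat])^i$. Since $\varprojlim_n(E\otimes A_n)=E\otimes A$, they identify $V_{\log}$ with the base change of $D_\infty$.
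\end{proof}

\subsection{Counterexamples}
Let $C$ be a copy of $\Cp$ with trivial Galois action, and let $R$ be the Banach algebra of convergent sequences in $C$. Fix a non-principal ultrafilter $\Ucal$ on $\Nbb$, and put
\[
A_{\Ucal}=\varinjlim_{S\in\Ucal}\ \prod_{n\in S}C .
\]
This solid algebra is nuclear. Its underlying ring is an ultrapower of $C$, hence an algebraically closed field.

\begin{theorem}\label{thm:counter}
There are a null sequence $f\in R$ with nonzero terms and a strongly de Rham line bundle $V\in\Vect_K(R[1/f])$ which is not potentially semistable over any of the three algebras
\[
R[1/f]\longrightarrow\prod_{n\in\Nbb}C\longrightarrow A_{\Ucal}.
\]
\end{theorem}
\begin{proof}
Choose characters $\eta_n\colon G_K\to\Gamma_K\to C^\times$ of order $p^n$. By Hilbert's Theorem 90, there are units $u_n\in K(\mu_{p^\infty})\otimes C\subset B_{\dR}^+\otimes C$ with $g(u_n)=\eta_n(g)^{-1}u_n$. The space $B^+_{\dR}\otimes C$ is metrizable, so there are integers $k_n\to\infty$ such that both $p^{k_n}u_n$ and $p^{k_n}u_n^{-1}$ tend to $0$. Put $f=(p^{k_n})_n$ and $A=R[1/f]$.

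The map $g\mapsto(p^{k_n}\eta_n(g))_n$ from $G_K$ to $R$ is continuous, and $A$ injects into $\prod_nC$. Hence $\eta=(\eta_n)_n$ is a character of the condensed group $G_K$ with values in $A^\times$. Let $V$ be the twist of the trivial bundle by $\eta$.

The ring $B_{\dR}^+\otimes R$ consists of the convergent sequences in $B_{\dR}^+\otimes C$. By the choice of $f$, the sequence $u=(u_n)_n$ is a unit of $B_{\dR}^+\otimes A$, and $g(u)=\eta(g)^{-1}u$. So $u$ gives an invariant basis of $V_{\sdR}$, and $V$ is strongly de Rham.

It suffices to show that $V$ is not semistable over any $L$ after base change to $A_{\Ucal}$. Otherwise, there is a nonzero $x\in B_{\log}\otimes A_{\Ucal}$ with $g(x)=\eta(g)^{-1}x$ for all $g\in G_L$. By Lemma~\ref{lem:groups}(1), this amounts to finitely many equations. So $x$ lifts to a solution in $B_{\log}\otimes\prod_{n\in S}C$ for some $S\in\Ucal$. Since $B_{\log}$ is an increasing union of Banach spaces, this module injects into $\prod_{n\in S}(B_{\log}\otimes C)$, and the same holds for every subset of $S$. Hence infinitely many components $x_n$ are nonzero.

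Let $L'/L$ be the finite extension cut out by $\eta_n$. Then $x_n$ lies in $(B_{\log}\otimes C)^{G_{L'}}=L'_0\otimes C$, so it is fixed by the inertia group of $L$. If $x_n\ne0$, then $\eta_n$ is trivial on this inertia group. But the inertia group has open image in $\Gamma_K$, and $\eta_n$ has order $p^n$. This can hold for only finitely many $n$, which is a contradiction.
\end{proof}

\end{document}
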